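\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\R}{R}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}

\title{A note on Brauer relations and duality}
\author{Claude}
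\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite group $G$ that is not a Dress group, Bartel and Spencer have
determined the Brauer relations of $G$ in characteristic $p$ modulo those
coming from proper subquotients. Their proof rests on the induction theorems of
Artin, Conlon, Dress, and Dokchitser. We give a short proof that assumes none
of these and works in all characteristics at once. It starts from the fact
that, for $m$ coprime to $p$, the augmentation ideal of $(\Z/m\Z)[G]$ and its
dual are $G$-sets with isomorphic permutation modules. The rest is a count of
fixed points.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group, and let $k$ be a field of characteristic $p\geq 0$.
The Burnside ring $\B(G)$ is the Grothendieck ring of finite $G$-sets. It has a
$\Z$-basis consisting of the classes $[G/H]$, one for each conjugacy class of
subgroups $H$. The representation ring $\R_k(G)$ is the Grothendieck ring of
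finite-dimensional $k[G]$-modules with respect to direct sum and tensor
product. Passing from a $G$-set $X$ to its permutation module $k[X]$ gives a
ring homomorphism $\B(G)\to\R_k(G)$, and the elements of its kernel $\K(G)$ are
called \emph{Brauer relations}, or simply \emph{relations}.

Relations can be induced, restricted, and inflated. To describe all of them, it
is therefore enough to know the \emph{primitive quotient} $\Prim(G)$ of every
$G$. This is $\K(G)$ modulo the span of the relations induced from proper
subgroups and those inflated from proper quotients.

Two classes of groups govern the answer. An extension of a cyclic group by a
normal $p$-subgroup is called \emph{$p$-hypo-elementary}. For a prime number
$q$, a \emph{$(p,q)$-Dress group} is a group that, modulo some normal
$p$-subgroup, has a normal cyclic subgroup of $q$-power index. When $p=0$, we
agree that only the trivial group is a $p$-group, and that every positive
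integer is coprime to $p$. The two classes are then the cyclic and the
$q$-quasi-elementary groups.

The purpose of this note is to give a simple proof of the following theorem. It
is due to Bartel and Dokchitser for $k=\Q$, and to Bartel and Spencer for
$k=\F_p$, and it underlies the classification results of \cite{BD} and
\cite{BS2}.

\begin{theorem}[\cite{BD}, Theorem 4.3; \cite{BS}, Theorem 1.2]\label{thm:main}
Suppose that there is no prime $q$ for which $G$ is a $(p,q)$-Dress group. Then
$G$ has relations in which $[G/G]$ has coefficient $1$, and each of them
generates $\Prim(G)$. This group is
\begin{enumerate}[leftmargin=*,label={\upshape(\alph*)}]
\item infinite, when every proper quotient of $G$ is $p$-hypo-elementary;
\item of prime order $q$, when the proper quotients of $G$ are all
$(p,q)$-Dress groups, but are not all $p$-hypo-elementary;
\item trivial, when some proper quotient of $G$ is a $(p,q)$-Dress group for no
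$q$, or when two proper quotients that are not $p$-hypo-elementary are
$(p,q)$-Dress groups for two different primes $q$.
\end{enumerate}
\end{theorem}

Almost all the work lies in finding out which integers occur as the coefficient
of $[G/G]$ in a relation. They form an ideal of $\Z$, whose non-negative
generator we denote by $n(G)$.

\begin{theorem}\label{thm:ind}
For every finite group $G$, we have
$$
n(G)=\begin{cases}
0 & \text{if $G$ is $p$-hypo-elementary,}\\
q & \text{if $G$ is a $(p,q)$-Dress group, but not $p$-hypo-elementary,}\\
1 & \text{otherwise.}
\end{cases}
$$
\end{theorem}

For $p=0$ this is the theorem of Dokchitser \cite{Dok}, the last case being
Solomon's induction theorem. For $p>0$, Bartel and Spencer take the first case
from Conlon's induction theorem and the last from Dress's. They derive the
middle one, \cite[Theorem 1.3]{BS}, from Dokchitser's theorem, using the
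theorems of Artin and Conlon to change the characteristic. The textbook proofs
of Conlon's theorem \cite[\S\S5.5--5.6]{Benson}, \cite[\S81B]{CR} depend in turn
on the theory of vertices of indecomposable modules.

The proof below assumes only the Krull--Schmidt theorem and elementary group
theory. Its main point is that for every $G$, and every divisor $m$ of $\#G$
coprime to $p$, the Fourier transform gives a relation in which $[G/G]$ has
coefficient
$$
\#\Hom(G,\Z/m\Z)-m.
$$
These integers can all vanish only if $G$ is $p$-hypo-elementary, and the hard
half of Conlon's theorem follows in a few lines. We then write down the
relations required for Theorem \ref{thm:ind} directly in $G$, with no reduction
to special groups and no comparison with characteristic $0$.

Several ingredients are old. That a finite $G$-module and its dual have the
same permutation character is a case of Brauer's permutation lemma
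\cite[Theorem 6.32]{Isaacs}, and is a familiar source of linearly equivalent
$G$-sets, cf.\ \cite{dSL}. We have not seen it used to prove these induction
theorems. The easy half of Conlon's theorem is proved here in the standard way,
cf.\ \cite[Lemma 2.1]{Webster}. Lemma \ref{lem:z}, which we prove directly, is
part of Dress's description of the prime ideals of $\B(G)$ \cite{Dress}, and its
use for induction theorems is also his. The divisibility $q\mid n(G)$ is
obtained by the argument of \cite{Dok,BS}, expressed in terms of fixed points.
Given Conlon's theorem, the bound $q^2\nmid n(G)$ could also be deduced from the
work of Nicolson and of Kratzer and Th\'evenaz on denominators of idempotents;
see \cite{KT} and the introduction of \cite{Garcia}. Finally, the step from
Theorem \ref{thm:ind} to Theorem \ref{thm:main} is a shortened form of the
argument of \cite{BD,BS}, which goes back to Deligne \cite{Deligne}.

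Section \ref{sec:duality} constructs the basic relations and deduces Conlon's
theorem. Theorem \ref{thm:ind} is proved in Section \ref{sec:ind}, and Theorem
\ref{thm:main} in Section \ref{sec:prim}. None of this uses Green functors. In
Section \ref{sec:green} we show that the last step also gives the general
theorems of \cite{BS} on Green functors with inflation, under fewer hypotheses.

All groups and $G$-sets are finite. We write $O_p(G)$ for the largest normal
$p$-subgroup of $G$, and $O^q(G)$ for the smallest normal subgroup of $q$-power
index. The latter has no non-trivial homomorphism to a $q$-group. A
$p$-hypo-elementary group has a unique Sylow $p$-subgroup, with cyclic quotient,
and all its subgroups are again $p$-hypo-elementary.

\section{Marks and duality}\label{sec:duality}

For $H\leq G$, the \emph{mark} $f_H\colon\B(G)\to\Z$ is the ring homomorphism
$[X]\mapsto\#X^H$. The integer $f_H([G/L])$ is non-zero precisely when $H$ is
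conjugate to a subgroup of $L$. By triangularity, an element of $\B(G)$ with all
marks zero is therefore zero. The mark $f_G$ is the coefficient of $[G/G]=1$.
Thus, for $x=\sum_H a_H[G/H]$ and any $y\in\B(G)$, we have
\begin{equation}\label{eq:frob}
xy-f_G(x)y=\sum_{H\lneq G}a_H\Ind_{G/H}\Res_{G/H}y .
\end{equation}

By the Krull--Schmidt theorem, $[X]-[Y]$ is a relation if and only if
$k[X]\cong k[Y]$, and $\R_k(G)$ is torsion free. In particular, if a non-zero
integer multiple of $x\in\B(G)$ is a relation, then so is $x$.

\begin{lemma}\label{lem:fourier}
For every divisor $m$ of $\#G$ coprime to $p$, there is a relation
$\Theta_m\in\K(G)$ with $f_G(\Theta_m)=\#\Hom(G,\Z/m\Z)-m$.
\end{lemma}
\begin{proof}
Let $G$ act by left translation on the functions $G\to\Z/m\Z$. Let $U$ be the
module of functions whose values sum to zero, and let $V$ be the module of all
functions modulo constants. The pairing $\langle u,v\rangle=\sum_{t\in G}u(t)v(t)$
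on $U\times V$ is $G$-invariant and perfect. Now regard $U$ and $V$ as $G$-sets,
and let $k'=k(\zeta)$, where $\zeta$ is a root of unity of order $m$. The Fourier
transform
$$
k'[U]\longrightarrow k'[V],\qquad u\longmapsto\sum_{v\in V}\zeta^{\langle u,v\rangle}v,
$$
is $G$-equivariant, with inverse
$v\mapsto(\#U)^{-1}\sum_{u}\zeta^{-\langle u,v\rangle}u$. Restricting scalars to
$k$ shows that $[k':k]\cdot([V]-[U])$ is a relation. Hence so is
$\Theta_m=[V]-[U]$.

Since $m$ divides $\#G$, all constant functions lie in $U$, so $\#U^G=m$. An
element of $V$ has a unique representative $v$ with $v(1)=0$. It is fixed by $G$
if and only if, for every $g\in G$, the function $t\mapsto v(gt)-v(t)$ is
constant, necessarily with value $v(g)$. Thus $V^G$ is in bijection with
$\Hom(G,\Z/m\Z)$.
\end{proof}

\begin{corollary}\label{cor:nonzero}
If $n(G)=0$, then $G$ is $p$-hypo-elementary.
\end{corollary}
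\begin{proof}
Let $m$ be the largest divisor of $\#G$ coprime to $p$. Apply Lemma
\ref{lem:fourier} to $m$ and to each prime $l\mid m$. It shows that the abelian
group $\Hom(G,\Z/m\Z)$ has order $m$ and has exactly $l$ elements killed by $l$,
so it is cyclic. A generator is a surjection $G\to\Z/m\Z$, whose kernel is a
$p$-group.
\end{proof}

\begin{proposition}[Conlon, \cite{Conlon}]\label{prop:marks}
An element $y\in\B(G)$ is a relation if and only if $f_H(y)=0$ for all
$p$-hypo-elementary $H\leq G$.
\end{proposition}
\begin{proof}
Suppose that these marks vanish. If $G$ is $p$-hypo-elementary, then all marks
of $y$ vanish, and $y=0$. Otherwise, Corollary \ref{cor:nonzero} gives a relation
$x$ with $f_G(x)\neq0$. Then $xy$ is a relation, and by induction on $\#G$ so is
the right hand side of \eqref{eq:frob}. Hence $f_G(x)y$ is a relation, and so
is $y$.

For the converse, let $H\leq G$ be $p$-hypo-elementary, with Sylow $p$-subgroup
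$P$. We must recover $\#X^H$ from the module $k[X]$. The $P$-invariants and the
$P$-coinvariants of $k[X]$ both have bases indexed by the $P$-orbits on $X$, and
the natural map from the former to the latter multiplies each basis element by
the length of the orbit. Its image is therefore the $k[H/P]$-module $k[X^P]$. A
generator of $H/P$ acts on it with characteristic polynomial
$\prod_i(T^{d_i}-1)$, where the $d_i$ are its cycle lengths on $X^P$. These are
coprime to $p$, so the largest $d_i$ is the largest order of a root. Dividing by
that factor and repeating, we recover all the $d_i$, and $\#X^H$ is the number of
those equal to $1$.
\end{proof}

\section{The induction theorem}\label{sec:ind}

Observe that $G$ is a $(p,q)$-Dress group if and only if $O^q(G)$ is
$p$-hypo-elementary. If this holds for two different primes $q$, then $G$ itself
is $p$-hypo-elementary. Indeed, $G/O_p(G)$ then has two normal cyclic subgroups
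of coprime indices. Each of its Sylow subgroups lies in one of these, so is
cyclic and normal, and hence $G/O_p(G)$ is cyclic.

\begin{lemma}\label{lem:z}
Let $q$ be a prime number, and let $N=O^q(G)$. There is an element $z\in\B(G)$
such that $f_G(z)\equiv1\pmod q$, and $f_H(z)=0$ for all subgroups $H$ not
containing $N$.
\end{lemma}
\begin{proof}
Let $W$ be the $G$-module of functions $G\to\Z/q\Z$, and let $E=W/W^N$. If the
class of $w\in W$ in $E$ is fixed by $N$, then $g\mapsto gw-w$ is a homomorphism
from $N$ to the $q$-group $W^N$. It must be trivial, so $w\in W^N$. In
particular, $\#E^G=1$. If $H$ does not contain $N$, then the characteristic
function of $H$ is fixed by $H$ but not by $N$, so $q\mid\#E^H$. We may therefore
take
\[
z=\prod_{H\not\supseteq N}\bigl([E]-\#E^H\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ind}]
If $G$ is $p$-hypo-elementary, then $n(G)=0$ by Proposition \ref{prop:marks}.
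Assume that it is not, fix a prime $q$, and let $N$ and $z$ be as in Lemma
\ref{lem:z}. By the observations at the start of the section, it suffices to show
that $q$ divides $n(G)$ exactly once if $N$ is $p$-hypo-elementary, and not at all
otherwise.

If $N$ is not $p$-hypo-elementary, then no $p$-hypo-elementary subgroup contains
it. So $z$ is a relation by Proposition \ref{prop:marks}, and $q\nmid n(G)$.

Now let $N$ be $p$-hypo-elementary. For any $G$-set $X$, the $q$-group $G/N$ acts
on $X^N$, so $f_G\equiv f_N\pmod q$. Since $f_N$ vanishes on relations,
$q\mid n(G)$. It remains to find a relation $\Theta$ with $q^2\nmid f_G(\Theta)$.
Let $P$ be the Sylow $p$-subgroup of $N$. The cyclic group $C=N/P$ has no
quotient of order $q$, so its order is coprime to $q$, and $G/P=C\rtimes Q$ for a
Sylow $q$-subgroup $Q$ of $G/P$.

Suppose that $Q$ acts trivially on $C$. Since $G$ is not $p$-hypo-elementary, we
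have $q\neq p$, and $Q$ is not cyclic. So $G$ maps onto $(\Z/q\Z)^2$, and Lemma
\ref{lem:fourier} gives $f_G(\Theta_q)\equiv-q\pmod{q^2}$.

Otherwise, the kernel of the action of $G$ on $C$ is a proper subgroup containing
$N$, so it lies in a normal subgroup $M$ of index $q$ in $G$. If $H\supseteq N$
is $p$-hypo-elementary, then $[H,N]$ is a $p$-subgroup of $N$, so $[H,N]\leq P$.
Thus $H\leq M$, and $f_H([G/M])=q$. By Proposition \ref{prop:marks},
$\Theta=z\cdot(q-[G/M])$ is a relation, and $f_G(\Theta)\equiv q\pmod{q^2}$.
\end{proof}

\section{The primitive quotient}\label{sec:prim}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:ind}, there are relations $\Theta$ with $f_G(\Theta)=1$. Fix
any one of them. Let $J$ be the span of the relations induced from proper
subgroups, so that $f_G(J)=0$. For every relation $x$, two applications of
\eqref{eq:frob} give
$$
x\equiv\Theta x\equiv f_G(x)\Theta\pmod J.
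$$
Hence $f_G$ induces an isomorphism $\K(G)/J\to\Z$ taking $\Theta$ to $1$.
Inflation preserves the number of points fixed by the whole group, so the
relations inflated from a quotient $G/N$ map onto $n(G/N)\Z$. Therefore $\Theta$
generates $\Prim(G)$, and
$$
\Prim(G)\cong\Z/d\Z,\qquad d=\gcd\{n(G/N):1\neq N\trianglelefteq G\}.
$$
Now apply Theorem \ref{thm:ind} to the proper quotients. In case (a), all the
$n(G/N)$ are $0$. In case (b), each is $0$ or $q$, and $q$ occurs. In case (c),
they include either $1$ or two distinct primes. So $d$ is $0$, $q$, and $1$,
respectively.
\end{proof}

\section{Green functors with inflation}\label{sec:green}

A Green functor with inflation $\cF$ over a commutative ring $R$ assigns to each
group $G$ an $R$-algebra $\cF(G)$, together with $R$-linear induction,
restriction, and inflation maps. Of the axioms in \cite[\S2]{BS} we need only the
following. Inflation from $G/N$ preserves $1$, and takes elements induced from
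$H/N$ to elements induced from $H$. Moreover,
$\Ind_{G/H}(x)\cdot y=\Ind_{G/H}(x\cdot\Res_{G/H}y)$, and likewise with the
factors in the opposite order.

\begin{notation}
Let $\cK$ be the kernel of a morphism $r\colon\cF\to\cG$ of such functors, that
is, of a family of algebra homomorphisms commuting with the three kinds of maps.
Put
$$
I(G)=\sum_{H\lneq G}\Ind_{G/H}\cF(H),\qquad
J(G)=\sum_{H\lneq G}\Ind_{G/H}\cK(H).
$$
A group $G$ is \emph{primordial} for the image of $r$ if it is trivial or
$\cF(G)\neq\cK(G)+I(G)$. So if $G$ is not primordial, then $\cK(G)$ meets
$1+I(G)$. Given a central $R$-subalgebra $D$ of $\cF(G)$, let $\Prim_{\cK,D}(G)$ be
the quotient of $\cK(G)$ by the $D$-span of $J(G)$ and of the
$\Inf_{G/N}\cK(G/N)$ for $1\neq N\trianglelefteq G$.
\end{notation}

\begin{theorem}[cf.\ \cite{BS}, \S4]\label{thm:green}
Suppose that $\cF(G)=D+I(G)$.
\begin{enumerate}[leftmargin=*,label={\upshape(\alph*)}]
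\item If some proper quotient of $G$ is not primordial for the image of $r$, then
$\Prim_{\cK,D}(G)=0$.
\item Suppose that $G$ is not primordial for the image of $r$, that $D=R\cdot1$,
that $\cF(G/N)=R\cdot1+I(G/N)$ for all $N\trianglelefteq G$, and that
$a\cdot1\notin I(G)$ for all non-zero $a\in R$. Let $\fa$ be the ideal generated by
the $a\in R$ such that $\cK(G/N)$ meets $a\cdot1+I(G/N)$ for some $N\neq1$. Then
$\Prim_{\cK,D}(G)\cong R/\fa$, and every element of $\cK(G)\cap(1+I(G))$ is a
generator.
\end{enumerate}
\end{theorem}
\begin{proof}
The product formulae show that $\cK(G)I(G)$ and $I(G)\cK(G)$ lie in $J(G)$.
Suppose that $\Theta\in\cK(G)\cap(1+I(G))$. Given $x\in\cK(G)$, choose $c\in D$
with $x-c\in I(G)$. Then
$$
x-c\Theta=x(1-\Theta)+(x-c)\Theta\in J(G),
$$
so $\cK(G)=D\Theta+J(G)$. Also, inflation maps $a\cdot1+I(G/N)$ into
$a\cdot1+I(G)$ for all $a\in R$. In (a), we may therefore take $\Theta$ to be
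inflated from a proper quotient, and the claim follows. In (b), the projection
$\cF(G)\to\cF(G)/I(G)\cong R$ kills $J(G)$ and takes $\Theta$ to $1$. So it
identifies $\cK(G)/J(G)$ with $R$, and the span of the inflated elements with
$\fa$.
\end{proof}

\begin{remark}
Theorem \ref{thm:green} contains the three main theorems of \cite[\S4]{BS}. The
first is (a). The second is (a) applied to the quotient by a minimal normal
subgroup, which is a power of a simple group. The third is (b): over a domain,
our condition $a\cdot1\notin I(G)$ is the hypothesis there that $G$ be primordial
for $\cF$ with scalars extended to the field of fractions. The further
assumptions of \cite{BS}, that $R$ be Euclidean, that $\cF$ be torsion free, and
that inflation be injective, are not needed.
\end{remark}

\end{document}
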